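# Scaling laws for quantum non-Markovianity at a thin chaos border

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a qubit dephased by the quantum kicked Harper map of dimension $N$, prepared in a coherent state. Simulations have indicated that information backflow is enhanced at the borders between regions of the classical phase space. We prove this enhancement, and find its size, when the chaotic layer is thinner than a Planck cell. Just beyond the Heisenberg time, and up to arbitrarily small powers of $N$, the non-Markovianity is at most of order $1$ at the island centres, of order $N^{1/2}$ on the tori, $N^{3/4}$ on the border (for most couplings) and $N$ at the hyperbolic points. At times between $N^{1/2}$ and $N^{3/4}$ the contrast is reversed, and the border is less non-Markovian than the tori.

## 1. Introduction

A quantum system in contact with an environment loses coherence. In a Markovian description this loss is final, but a finite environment can give information back. Breuer, Laine and Piilo (BLP) measure the backflow by the total increase in the distinguishability of two states [1]. For pure dephasing it is determined by the fidelity of the environment [2, 3], so one can ask how it depends on the classical dynamics of that environment.

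García-Mata, Pineda and Wisniacki studied this question numerically for kicked maps [4]. They found that the measure, plotted against the centre of an initial coherent state, draws the classical phase portrait. Its maxima lie on the borders between regions and near hyperbolic points. They reported growth as $\sqrt N$ in regular regions, but found no clear scaling at the borders. Davalos and Pineda later explored, also numerically, the relation between backflow and localization in a spin chain [5].

Much is known about the fidelity itself. Its decay and revivals in regular systems have semiclassical descriptions [6, 7], and anomalous decay has been observed at the edge of chaos [8]. There are rigorous results for coherent states up to the Ehrenfest time [9], and for revivals of the autocorrelation near a hyperbolic level [10]. These results do not control the accumulated fluctuations that enter the BLP measure. To our knowledge the enhancement at the border has not been proved, and its exponent has not been found.

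Our purpose is to do both for the Harper map, with the coupling used in [4]. We let the kicking strength tend to zero slowly, for instance as $(\ln N)^{-2}$, so that the quantum map does not resolve the chaotic layer between the islands. This is the asymptotic version of the separatrix peak in Figs. 7 and 8 of [4]. Wide chaotic regions at fixed kicking strength are not covered.

The mechanism is not simply a smaller effective Hilbert space. A coherent state overlaps about $\sqrt N$ levels both on a torus and at an ordinary point of the border. On a torus the fidelity is concentrated in rare revivals, while on the border it is spread over time.

In Sec. 2 we define the measure and prove a general lower bound on fluctuations. Section 3 describes the map and its spectrum. In Sec. 4 we state the scaling laws and prove three of them, and Sec. 5 treats the border. We conclude in Sec. 6. Two appendices contain the averaging argument and the short time behaviour.

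## 2. Information flow and fidelity fluctuations

One step of the joint evolution is $|0\rangle\langle0|\otimes U_0+|1\rangle\langle1|\otimes U_1$. If the environment starts in $\psi$, the coherence of the qubit is multiplied by
$$f(t)=\langle\psi|U_1^{-t}U_0^t|\psi\rangle .$$
Write $\Delta u(t)=u(t+1)-u(t)$. With the normalization of [4], the measure up to time $T$ is
$$\mathcal M(T)=2\sum_{0\le t<T}(\Delta|f|)_+=\mathcal V(f)+|f(T)|-1,\qquad \mathcal V(f)=\sum_{0\le t<T}\big|\Delta|f|\big| .$$
It is therefore enough to estimate $\mathcal V$. For any approximation $F$ of $f$,
$$|\mathcal V(f)-\mathcal V(F)|\le2\sum_{t\le T}|f-F| .\tag{1}$$

We write $X\lessapprox Y$, or $X=\tilde O(Y)$, if $|X|\le C_\varepsilon N^\varepsilon Y$ for every $\varepsilon>0$. A quantity is *negligible* if it is $O(N^{-j})$ for every $j$.

Upper bounds will come from the usual mean value inequality. For real frequencies $\nu_j\lessapprox1$,
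$$\sum_{t\le T}\Big|\sum_jc_je^{i\nu_jt}\Big|^2\lessapprox T\max_j|c_j|^2\;\#\{(j,j'):|\nu_j-\nu_{j'}|\le1/T\}.\tag{2}$$
To obtain it, split the frequencies into intervals of length one and majorize the time cutoff by a Fejér kernel.

Lower bounds will come from the fact that an early change in the fidelity forces later ones.

**Lemma 1.** *Let $G(t)=\sum_{j=1}^nc_j\zeta_j^t$, with $|\zeta_j|=1$, $\sum|c_j|\le\beta$ and $|G(0)|=\kappa>0$. If $R=T/\ln(4\beta T/\kappa)>1$, then*
$$\sum_{0\le t<T}|G(t)|^2\ge\frac{\kappa^3R}{32\beta n}.$$

Without a bound on the coefficients, one-sided inequalities of this kind have $n^2$ in place of $n$ [11], which would not suffice here. The proof uses Fatou's peak function, familiar from the F. and M. Riesz theorem [12].

*Proof.* Put $r=1-1/R$, $a=2\beta/\kappa$ and
$$Y(w)=\frac aR\sum_j\frac{1+rw\bar\zeta_j}{1-rw\bar\zeta_j},\qquad Q(w)=\frac{Y}{1+Y}=\sum_{t\ge0}Q_tw^t .$$
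For $|w|<1/r$ each term of $Y$ has positive real part, so $|Q|^2\le\operatorname{Re}Q\le1$. Hence $|Q_t|\le r^t$ and $\sum|Q_t|^2\le Q(0)\le an/R$.

Since $\operatorname{Re}Y(\zeta_j)\ge a$, we have $|1-Q(\zeta_j)|\le1/a$. Thus $\sum_tQ_tG(t)=\sum_jc_jQ(\zeta_j)$ has modulus at least $\kappa/2$. The terms with $t\ge T$ contribute at most $\beta Rr^T\le\kappa/4$. Cauchy–Schwarz applied to the remaining terms gives the result. ∎

## 3. The kicked Harper map

### 3.1. Effective Hamiltonian

We take $q,p$ modulo $2\pi$, with Planck constant $h=2\pi/N$, and denote Weyl quantization by a hat. The map is
$$U(K_1,K_2)=e^{-iK_2\cos\hat p/h}\,e^{-iK_1\cos\hat q/h}.$$
As in [4], up to a constant rescaling of $K$, we set $U_0=U(K,K)$ and $U_1=U(K,K+\chi h)$. The coupling $\chi$ lies in a fixed compact interval $\mathcal I\subset(0,\infty)$, and $\psi$ is the coherent state centred at $z$. We assume throughout that
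$$K\ln N\to0,\qquad 1/K\lessapprox1,\tag{3}$$
and we put $\mu=\chi h/K\lessapprox h$.

**Lemma 2.** *There is a real symbol $Z(q,p;K_1,K_2)$, polynomial in $K_1,K_2$, such that $\|U(K_1,K_2)-e^{-i\hat Z/h}\|$ is negligible for $|K_i|\le2K$. The function $H_\mu=Z(\cdot\,;K,K+K\mu)/K$ satisfies*
$$H_\mu=\cos q+(1+\mu)\cos p+O(K),$$
*and the error bound is preserved by derivatives in $q,p,\mu$ and $\ln K$. The symbol $Z$ is even in $(q,p)$ and changes sign under $(q,p)\mapsto(\pi-q,p+\pi)$. Exchanging $q$ and $p$ is equivalent to exchanging $K_1$ and $K_2$.*

The proof is in Appendix A. The Hamiltonian $H_0$ has centres at $(0,0)$ and $(\pi,\pi)$, and saddles at $(0,\pi)$ and $(\pi,0)$. By the symmetries both saddles have energy zero. We call $\Sigma=\{H_0=0\}$ the *border*. In the classical map this separatrix splits by $O(e^{-c/K})$ [13], which is negligible under (3).

### 3.2. Levels

Let $E_0(\mu)\ge E_1(\mu)\ge\dots$ be the eigenvalues of $\hat H_\mu$, with rank one projectors $P_m(\mu)$. We describe positive energies. Negative energies are treated by applying the same statements to $-H_\mu$.

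Let $A(E,\mu)$ be the area of $\{H_\mu>E\}$. We use the Bohr–Sommerfeld rule to all orders [14], together with its uniform version near saddles [15, 16, 17] (for parameters see [18]). For $h^{1-\varepsilon}\le E\le2-\varepsilon$ the eigenvalues are simple and, up to negligible errors, are given by
$$\mathcal A(E_m(\mu),\mu)=2\pi h(m+\tfrac12).\tag{4}$$
Away from $E=0$ one has $\mathcal A=A+O(h^2)$, with all derivatives. Near $E=0$ an orbit passes each saddle twice. Tunnelling is negligible in the stated range, and the singular rule reduces to
$$\mathcal A=\mathcal A_*+2\sum_\pm\Big[I_\pm\ln h+h\arg\Gamma\big(\tfrac12+iI_\pm/h\big)\Big].$$
Here $\mathcal A_*$ and the normal form invariants $I_\pm$ have expansions in $h$, smooth in $E$ and in the parameters. These statements are uniform over bounded families of symbols close to $\cos q+\cos p$.

The saddle energies are $\pm E_*$, where $E_*=\mu(1+O(K))$. The leading term of $I_\pm$ is $I^0_\pm=c_\pm(E\mp E_*)$, with smooth $c_\pm=1+O(K+E+\mu)$. Stirling's formula then gives
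$$A=A_*+2\sum_\pm I^0_\pm\ln I^0_\pm,\qquad \partial_E^i\partial_\mu^j(\mathcal A-A)\lessapprox h^2E^{-1-i-j},\tag{5}$$
with $A_*$ smooth. There is no term of order $h$, by comparison with the regular rule.

In particular the level spacing is $\gtrapprox h$ in the range of (4). By symmetry $A(0,0)=2\pi^2$. Subtracting the number of remaining levels from $N$, we find $\tilde O(h^{-\varepsilon})$ levels with $|E|\le h^{1-\varepsilon}$.

### 3.3. Weights

For times bounded by a power of $N$ we have, up to a negligible error,
$$f(t)=\sum_{m,k}b_{mk}e^{it\lambda_{mk}},\tag{6}$$
where
$$b_{mk}=\langle\psi|P_m(\mu)P_{m+k}(0)|\psi\rangle,\qquad\lambda_{mk}=\frac Kh\big[E_m(\mu)-E_{m+k}(0)\big].$$
We need three consequences of the semiclassical calculus [19].

(i) For every $j$, $\|(\hat H_\mu-H_0(z))^j\psi\|\le C_jh^{j/2}$. If $z$ is within $\sqrt h$ of a saddle, where $H_0$ vanishes to second order, then $\|\hat H_\mu^j\psi\|\lessapprox h^j$.

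(ii) For every $j$, $\|(\hat H_\mu-E_n(0))^jP_n(0)\|\lessapprox h^j$. To see this, write $H_\mu=H_0+\mu W$, expand the power and commute each factor $\hat H_0-E_n(0)$ to the right. Each commutator gives a factor $h$.

(iii) If $z$ stays away from the critical points, the spectral weight of $\psi$ in any interval of length $h$ is $\tilde O(h^{1/2})$. Indeed, for bounded times the packet follows its orbit with width $O(\sqrt h)$ [20]. Hence $\langle\psi|e^{-is\hat H_\mu/h}|\psi\rangle$ is negligible for $h^{1/2-\varepsilon}\le|s|\le s_0$, and integration against a Fejér kernel gives the bound.

These statements also hold at $\mu=0$. Let $z$ be as in (iii), and consider levels in the range of (4). By (i) and (ii) we may restrict (6) to
$$|E_m(0)-H_0(z)|\lessapprox h^{1/2},\qquad|k|\lessapprox1,$$
with cutoffs independent of $\chi$ and a negligible error. Moreover
$$\partial_\chi^jb_{mk}\lessapprox h^{1/2}\qquad(j\ge0).\tag{7}$$
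For $j=0$ this follows from (iii). Since the gaps are $\gtrapprox h$, the resolvent formula gives $\|\partial_\chi^jP_m\|\lessapprox1$ for all $j$. Interpolating between order zero and an arbitrarily high order, by the Landau–Kolmogorov inequality, gives (7).

## 4. Non-Markovianity across phase space: four scaling laws

**Theorem.** *Assume (3). Fix $d>0$ and $\tau\ge1/2$, and let $T=\lfloor N^\tau\rfloor$. The following hold for large $N$, uniformly in $z$ and $\chi\in\mathcal I$.*

*(a) Centres. If $z$ is a centre, then $\mathcal M(T)\le CT/N$.*

*(b) Tori. If $d\le|H_0(z)|\le2-d$, then*
$$N^{1/2}\lessapprox\mathcal M(T)\lessapprox N^{1/2}+T^{3/2}/N .$$

*(c) Border. If $z$ is within $\sqrt h$ of $\Sigma$ and at distance at least $d$ from the saddles, then*
$$\mathcal M(T)\lessapprox TN^{-1/4}.$$
*For $\tau>1$ this is sharp. For each $\varepsilon>0$ there is $c>0$ such that*
$$\mathcal M(T)\ge TN^{-1/4-\varepsilon}$$
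*outside a set of couplings of measure $O(N^{-c})$, which may depend on $z$.*

*(d) Saddles. If $z$ is within $\sqrt h$ of a saddle, then $T\lessapprox\mathcal M(T)\le T$.*

For $1<\tau<3/2$ the four cases are strictly ordered, and separated by powers of $N$. As $\tau$ decreases to $1$ the exponents tend to $0$, $1/2$, $3/4$ and $1$. For $1/2\le\tau\le1$, part (b) gives $\mathcal M=N^{1/2+o(1)}$, the growth observed in [4]. For $1/2\le\tau<3/4$, parts (b) and (c) show that the border lies *below* the tori.

The lower bounds use the following short time result, proved in Appendix B.

**Lemma 3.** *In case (b), $\mathcal V(f)\gtrapprox N^{1/2}$. In cases (c) and (d) there is a time $s\lessapprox1$ with $\big|\Delta|f|^2(s)\big|\gtrapprox1$.*

### 4.1. Centres

Take $z=(0,0)$; the other centre is analogous. Since $U_1=e^{-i\chi\cos\hat p}U_0$,
$$|f(t+1)-e^{i\chi}f(t)|\le\chi\,\|(1-\cos\hat p)U_0^{t+1}\psi\| .$$
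The symbol $C(H_0-H_0(z))^2-(1-\cos p)^2$ is nonnegative for large $C$. By the Fefferman–Phong inequality [19], every unit vector $u$ satisfies
$$\|(1-\cos\hat p)u\|^2\le C\|(\hat H_0-H_0(z))u\|^2+C'h^2 .$$
The right side is $O(h^2)$ for $u=\psi$, and it is conserved up to negligible errors. Each step therefore changes $|f|$ by $O(h)$, which proves (a).

### 4.2. Saddles

By (i) and the level count after (5), $f$ is, up to a negligible error, a sum $F$ of $\tilde O(1)$ exponentials with coefficients of modulus at most one. Apply Lemma 1 to $G(t)=\Delta|F|^2(s+t)$, with $s$ from Lemma 3. This gives $\sum_{t<T}(\Delta|F|^2)^2\gtrapprox T$. Each term is at most $C\big|\Delta|F|\big|$, so $\mathcal V(f)\gtrapprox T$. Since always $\mathcal M\le\mathcal V\le T$, this proves (d).

### 4.3. Tori

Only the upper bound remains. As $\mathcal M$ increases with $T$, we may suppose $T\ge N$.

We first show that $b_{mk}$ varies slowly with $m$. Let $\hat n_\mu=h^{-1}\mathcal N_\mu(\hat H_\mu)$, where $\mathcal N_\mu$ is smooth and equals $\mathcal A/2\pi-h/2$ near the energy of $z$. By (4), up to negligible errors,
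$$\sum_mb_{mk}e^{i\xi(m+k)}=\int_0^{2\pi}\frac{ds}{2\pi}\,e^{iks}\langle\psi|e^{is\hat n_\mu}e^{i(\xi-s)\hat n_0}|\psi\rangle .$$
The flow of $\mathcal N_\mu(H_\mu)$ rotates the tori with unit angular speed. The integrand is thus the overlap of two packets of width $O(\sqrt h)$, separated by an angle $\xi+\tilde O(h)$. It is negligible for $h^{1/2-\varepsilon}\le|\xi|\le\pi$. By Fourier inversion, the $j$th difference of $b_{mk}$ in $m$ is $\tilde O(h^{(1+j)/2})$.

Write $E_m(\mu)=\mathcal E(hm,\mu)$, with $\mathcal E$ smooth. The period of $\cos q+\cos p$ is four times the complete elliptic integral of the first kind with modulus $(1-E^2/4)^{1/2}$. Its derivative does not vanish for $0<|E|<2$, so $|\partial_1^2\mathcal E|\ge c$. On the relevant range of $m$,
$$\partial_m\lambda_{mk}=\gamma_k+\tilde O(h^{3/2}),\qquad\partial_m^j\lambda_{mk}\lessapprox h^j,\qquad\gamma_k=h\big(\chi\,\partial_1\partial_2\mathcal E-Kk\,\partial_1^2\mathcal E\big),$$
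with $\gamma_k$ evaluated at the central level. Hence $|\gamma_k|\ge c'Kh$ for all but at most one $k$.

Let $f_k$ be the part of (6) with a given $k$. For the exceptional value the frequencies lie in an interval of length $\tilde O(h^{1/2})$, and $\sum_m|b_{mk}|\le1$. So $\mathcal V(f_k)\lessapprox Th^{1/2}\lessapprox T^{3/2}h$.

For the other values put $\theta=Th^{3/2}$. The $j$th difference of $b_{mk}e^{it(\lambda_{mk}-\gamma_km)}$ is $\tilde O(h^{1/2}\theta^j)$. Repeated summation by parts shows that $f_k(t)$ is negligible unless $t\gamma_k$ is within $N^\varepsilon\theta$ of $2\pi\mathbb Z$. There are $\tilde O(N^\varepsilon T\theta)$ such times. By (2), $\sum_{t\le T}|f_k|^2\lessapprox Th^{1/2}$. Cauchy–Schwarz gives
$$\sum_{t\le T}|f_k|\lessapprox(T\theta\cdot Th^{1/2})^{1/2}=T^{3/2}h .$$
There are $\tilde O(1)$ values of $k$, so (1) proves (b).

## 5. Environment on the border: the exponent 3/4

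To prove (c) we first determine the frequencies, which gives the upper bound. Lemma 1 then guarantees a definite amount of fluctuation. We show that neither early times nor large revivals can account for it, so it must come from many small oscillations.

### 5.1. Frequencies

By (ii) and (iii), the terms of (6) with $|E_m(0)|<h^{0.8}$ have a sum of size $\tilde O(h^{-0.2}h^{1/2})=\tilde O(h^{0.3})$. By (1) they change $\mathcal V$ by $\tilde O(Th^{0.3})$, and we discard them.

For the remaining terms put $E=E_m(0)$, $v=\ln E$ and $\ell=-v$, so that $h^{0.8}\le E\lessapprox h^{1/2}$. We write $X\simeq Y$ if $X/Y-1$ tends to zero with all its derivatives in $v$. At $\mu=0$, equation (5) gives
$$\mathcal A_E\simeq-4\ell,\qquad\mathcal A_{EE}\simeq\frac4E,\qquad\mathcal A_{\mu\mu}\simeq\frac4E .$$
It also gives $\partial_E^i\partial_\mu^j\mathcal A\lessapprox E^{1-i-j}$ for $i+j\ge1$ and $\mu\lessapprox h$.

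The area of $\{Z>KE\}$ is symmetric in $K_1$ and $K_2$. Differentiating it at $K_1=K_2$ yields $2A_\mu=K\partial_KA-EA_E$. Also
$$A(E,0)=2\pi^2+E(a\ln E+a'),$$
with $a,a'$ smooth in $E$ and $\ln K$, and $K\partial_Ka=O(K+E)$. Therefore $A_\mu\simeq2E\ell$.

Use (4) to regard $\lambda=\lambda_{mk}$ as a smooth function of $v$, at the cost of a negligible error. Implicit differentiation and Taylor's formula in $\mu=\chi h/K$ give
$$\lambda=\Omega_k(v)+\chi\,x(v)+\chi^2y(v)+\tilde O(h^2/E^2),\qquad x\simeq\frac E2,\qquad y\simeq\frac{h}{2K\ell E}.\tag{8}$$
The error bound holds with all derivatives in $v$ and $\chi$. The first term is
$$\Omega_k=2\pi K\int_0^k\frac{ds}{|\mathcal A_E(E_{m+s}(0),0)|}.$$
Thus $\Omega_0=0$, and $\partial_v\Omega_k\simeq\pi Kk/(2\ell^2)$ for $k\ne0$.

Divide the terms into $\tilde O(1)$ *blocks*. In each block $k$ and the sign of the energy are fixed, and $v$ lies in an interval of small fixed length. Let $F_B$ be the sum over a block $B$. Its $O(J)$ points $v_m$ are $1/J$-separated, where $J\asymp E\ell/h\lessapprox N^{1/2}$. At the middle of the block set
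$$\sigma_1=K|k|/\ell^2,\qquad\sigma_2=x+y,\qquad\text{so that}\quad1/J\lessapprox\sigma_2\lessapprox1/J .$$
By (8) there are two kinds of block.

- *Fast blocks*, with $k\ne0$. Here $|\lambda_v|\asymp\sigma_1\gtrapprox1$, $\lambda_{vv}=o(\sigma_1)$ and $\lambda_{\chi vv}\asymp\sigma_2$. All derivatives involving $\chi$ are $O(\sigma_2)$.
- *Slow blocks*, with $k=0$. Here $\lambda=O(\sigma_2)$ and $\lambda_{vv}\asymp\sigma_2$.

### 5.2. Upper bound

In a fast block the frequencies are separated by $\gtrapprox1/J\gtrapprox1/T$. By (2) and (7),
$$\sum_{t\le T}|F_B|^2\lessapprox ThJ,\tag{9}$$
so $\sum_{t\le T}|F_B|\lessapprox TN^{-1/4}$. In a slow block
$$|\Delta F_B|\lessapprox h^{1/2}J\sigma_2\lessapprox h^{1/2}.\tag{10}$$
Summing over the blocks proves the upper bound in (c).

From now on $\tau=1+2\eta>1$. Then (9) also holds for slow blocks. Indeed, number the points on either side of the minimum of $\lambda$, starting from it. Convexity gives $|\lambda_i-\lambda_j|\gtrapprox|i^2-j^2|/J^3$. A difference at most $1/N$ requires $|i^2-j^2|\lessapprox J$, which allows $\tilde O(J)$ pairs. Sorting the frequencies into intervals of length $1/N$ and using Cauchy–Schwarz, we get for the whole block and any $\nu$
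$$\#\{(i,j):|\lambda_i-\lambda_j-\nu|\le1/N\}\lessapprox J.\tag{11}$$

The blocks with $E\le h^{0.6}$ are $\tilde O(h^{0.1})$ at each time. By (9) they change $\mathcal V$ by $\tilde O(Th^{0.3})$. Let $F$ be the sum of all other blocks. Then
$$|f-F|\lessapprox h^{0.1},\qquad|\mathcal V(f)-\mathcal V(F)|\lessapprox Th^{0.3}.\tag{12}$$
The function $\Delta|F|^2$ has $\tilde O(N)$ frequencies, and the moduli of its coefficients sum to $\tilde O(1)$. Lemmas 1 and 3 give, for every $\chi$,
$$\sum_{t<T}(\Delta|F|^2)^2\gtrapprox T/N=N^{2\eta}(1+o(1)).\tag{13}$$

### 5.3. Early times

For four points of a block, and a function or curve $\gamma$, define
$$[\gamma]=\gamma(v_1)+\gamma(v_2)-\gamma(v_3)-\gamma(v_4),\qquad D=|v_1+v_2-v_3-v_4|+|v_1-v_3||v_1-v_4| .$$
Adding and subtracting $\gamma(v_3+v_4-v_1)$ shows that
$$[\gamma]=(v_1+v_2-v_3-v_4)\,\overline{\gamma'}+(v_1-v_3)(v_1-v_4)\,\overline{\gamma''},$$
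where the bars denote averages over nearby points. So $[\gamma]=O(D)$ if $\gamma'$ and $\gamma''$ are bounded. For a plane curve with three bounded derivatives and $|\det(\gamma',\gamma'')|\ge c$, we get on short blocks
$$|[\gamma]|\asymp D.\tag{14}$$

Let $T_0=N^{1+\eta}$. We claim that
$$\int_{\mathcal I}\sum_{t\le T_0}(\Delta|F|^2)^2\,d\chi\lessapprox N^\eta.\tag{15}$$
Use $\big|\Delta|F|^2\big|\le(|F(t)|+|F(t+1)|)\,|\Delta F|$ and expand in blocks. By (10), slow blocks in $\Delta F$ contribute $\tilde O(hT_0)$. It remains to bound sums of $|F_B|^2|F_{B'}|^2$ with $B$ fast. Shifts of $t$ only change the phases of the coefficients. By (2) it suffices to find, on average over $\chi$, only $\tilde O(N)$ quadruples that are resonant within $1/N$.

Suppose that $B'$ is slow, with parameter $J'$. The two fast frequencies must then differ by $\tilde O(1/J')$, which leaves $\tilde O(J+J^2/J')$ pairs. By (11) each can be completed in $\tilde O(J')$ ways. The total is $\tilde O(N)$.

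If both blocks are fast, Cauchy–Schwarz reduces the problem to $B=B'$. For $D_0\ge1/J$ there are $\tilde O(J^3D_0)$ triples with $|v_1-v_3||v_1-v_4|\le2D_0$. In particular there are $\tilde O(J^2)$ quadruples with $D\le1/J$.

Now take a quadruple with $D_0\le D\le2D_0$ that satisfies $|[\lambda]|\le1/N$ for some $\chi$. On all of $\mathcal I$ it then satisfies
$$|[\lambda]|\le1/N+C\sigma_2D .$$
This bound is $\tilde O(1/J)$, so each triple admits $\tilde O(1)$ choices of $v_2$. It is also $o(\sigma_1D)$. Applying (14) to $(\lambda/\sigma_1,\lambda_\chi/\sigma_2)$ gives $|\partial_\chi[\lambda]|\ge c\sigma_2D_0$ throughout $\mathcal I$. The resonant couplings therefore have measure $O(1/(N\sigma_2D_0))$.

Each dyadic value of $D_0$ thus contributes $\tilde O(J^3/(N\sigma_2))=\tilde O(J^4/N)=\tilde O(N)$. This proves (15).

### 5.4. Large revivals

Fix $0<\delta<\min(\eta/2,10^{-3})$, and put $L=N^\delta$ and $\alpha=L^8N^{-1/4}$. We claim that
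$$\int_{\mathcal I}\sum_{T_0\le t\le T}(|F|-\alpha)_+^4\,d\chi\lessapprox\frac{T}{NL}.\tag{16}$$
The proof combines the $L^4$ orthogonality of Hörmander and Córdoba [21, 22] with a splitting of the square function, in the spirit of the high–low method [23].

*Coordinates.* Fix a block and a range of real times $T'\le t\le2T'$, with $T'\ge T_0$. Write $F_B=\sum_mb_m(w)e^{i\Phi(w,v_m)}$, where $\Phi=t\lambda$, and choose the following coordinates and scales:
$$\begin{aligned}\text{fast:}\quad&w=(t/T',\ \chi),&&(R_1,R_2)=T'(\sigma_1,\sigma_2),\\ \text{slow:}\quad&w=(t\chi/T',\ t\chi^2/T'),&&(R_1,R_2)=T'(x,y).\end{aligned}$$
Here $x,y$ are evaluated at the middle of the block. In both cases $R_i\gtrapprox N^\eta J$ and $dt\,d\chi\asymp T'dw$.

Let $\gamma(v)=(\partial_1\Phi/R_1,\partial_2\Phi/R_2)$. Then $\gamma'$ is bounded with all derivatives in $v$ and $w$, and $|\det(\gamma',\gamma'')|\ge c$. For fast blocks this follows from Sec. 5.1. For slow blocks it follows from $x'y''-x''y'\simeq2xy$, because $E\gtrsim h^{0.6}$ makes the error in (8) smaller than both $x$ and $y$ by a power of $N$.

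Cover the domain by finitely many small squares. By (14), for each square and each quadruple there is an $i$ such that $|\partial_i[\Phi]|\ge cR_iD$ and $|\partial_i^j[\Phi]|\le C_jR_iD$ on a neighbourhood of the square. Let $\Theta$ be supported there, with $|\partial_i^j\Theta|\le C_j(R_i/\Lambda)^j$ for some $\Lambda\le\min R_i$. Integration by parts, using (7), shows that
$$\int\Theta\,b_1b_2\bar b_3\bar b_4\,e^{i[\Phi]}\,dw\quad\text{is negligible if }D\Lambda\ge N^\varepsilon.\tag{17}$$
For a fixed cutoff the same argument makes distinct terms of $F_B$ orthogonal, up to negligible errors. Hence $\int|F_B|^2dw\lessapprox hJ\lessapprox N^{-1/2}$.

*The square function is nearly constant.* Cut the block into intervals $\theta$ of length $1/L$, with sums $F_\theta$. Write
$$g=\sum_\theta|F_\theta|^2=g_0+g_1,\qquad g_0=\sum_m|b_m|^2\lessapprox N^{-1/2}.$$
Integrate $g_1^2$ against a fixed cutoff. By (17), only quadruples with $0<|v_1-v_3|\le1/L$ and $D\le1/(JL)$ contribute.

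There are $O(J)$ choices of $v_1$. If $v_3$ is its $j$th neighbour, then $j\le J/L$, and there are $O(J/(Lj))$ choices of $v_4$ and $O(1)$ choices of $v_2$. Therefore
$$\int g_1^2\,dw\lessapprox\frac{h^2J^2}{L}\lessapprox\frac1{NL}.\tag{18}$$

*Large values occupy few cells.* Tile the square by cells with sides $L^3/R_i$. Call a cell bad if $|F_B|>L^7N^{-1/4}$ somewhere in it. Let $u=e^{-i\Phi(w,v_0)}F_B$, for a fixed point $v_0$ of the block. Sobolev's inequality gives
$$|\text{cell}|\,\sup_{\rm cell}|u|^2\le CL^{12}\sum_{i,j\in\{0,1\}}\int_{\rm cell}\big|R_1^{-i}R_2^{-j}\partial_1^i\partial_2^ju\big|^2dw .$$
Up to a common phase, each function on the right is a sum of the same type as $F_B$. Its total square integral is $\tilde O(N^{-1/2})$. The bad cells therefore have total area $\tilde O(L^{-2})$.

*These cells carry little weight.* Choose $0\le\Theta\le1$, equal to one on the bad cells, supported on their doubles and smooth on their scale. By (17) with $\Lambda=L^3$, only quadruples with $D\le L^{-2}$ contribute to $\int\Theta|F_B|^4$.

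In such a quadruple $v_1$ is within $1/L$ of one of $v_3,v_4$, and $v_2$ is within $2/L$ of the other. So the products $F_{\theta_1}F_{\theta_2}\bar F_{\theta_3}\bar F_{\theta_4}$ contribute only if their intervals pair up in this way. The moduli of those products sum to at most $Cg^2$. By (18),
$$\int\Theta|F_B|^4dw\lessapprox\frac1N\int\Theta\,dw+\frac1{NL}\lessapprox\frac1{NL}.$$

This bounds $\int(|F_B|-L^7N^{-1/4})_+^4\,dw$. The same bound holds for $\partial_tF_B$, whose coefficients $i\lambda b_m$ also satisfy (7). At integer times we use $|F_B(t)|\le\int_t^{t+1}(|F_B|+|\partial_tF_B|)$. Jensen's inequality, followed by summation over the $\tilde O(1)$ blocks and dyadic ranges, gives (16). The extra factor $L$ in $\alpha$ absorbs the number of blocks.

### 5.5. Lower bound

Call a step large if $M_t=\max(|F(t)|,|F(t+1)|)$ exceeds $2\alpha$. For such a step
$$(\Delta|F|^2)^2\le M_t^4\le16(M_t-\alpha)^4 .$$
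Apply Markov's inequality to (15) and (16). Outside a set of couplings of measure $\tilde O(L^{-1/2})$, the early steps and the large steps together contribute at most $N^{2\eta}L^{-1/2}$ to (13). For large $N$ this is less than half of that sum.

Every other step satisfies $(\Delta|F|^2)^2\le32\alpha^3\big|\Delta|F|\big|$. Consequently
$$\mathcal V(F)\gtrapprox\frac{T}{N\alpha^3}=TN^{-1/4-24\delta}.$$
This dominates the error in (12). Since $\delta$ can be arbitrarily small, (c) follows and the theorem is proved. ∎

## 6. Conclusion

For the weakly kicked Harper map, centres, tori, border and saddles are distinguished by different powers of the dimension of the environment. The enhancement found numerically in [4] is thus a semiclassical effect that grows with $N$. Just beyond the Heisenberg time the border exceeds the tori by a factor close to $N^{1/4}$, and the saddles exceed them by a factor close to $N^{1/2}$. The picture depends on the observation time, since between $N^{1/2}$ and $N^{3/4}$ the border is a valley.

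Several questions remain open. The lower bound on the border is proved for most couplings and for $\tau>1$. We have not proved it for every coupling, or for $3/4\le\tau\le1$. Condition (3) is essential to the method, so chaotic layers containing many Planck cells are not covered. The same is true of the peak that [4] observed in the standard map at the breakup of the last torus.

## Appendix A. Averaging the kicks

We prove Lemma 2 by the classical method of optimal truncation [13, 24], applied to the Moyal bracket.

Let $\mathrm{ad}_ab$ be the symbol of $[\hat a,\hat b]/ih$. For a symbol with Fourier coefficients $a_n$, set $\|a\|_\rho=\sum_n|a_n|e^{\rho|n|}$. The norm $\|a\|_0$ dominates $\|\hat a\|$. The structure constants of the bracket are $\pm(2/h)\sin(h\,n\wedge n'/2)$, and are bounded by $|n||n'|$ uniformly in $h$.

Put $X=K_2\cos p$ and $Y=K_1\cos q$. Let $Z_j[X,Y]$ be the term of degree $j$ in the Baker–Campbell–Hausdorff series. By Dynkin's formula it is a combination of nested brackets whose coefficients have total modulus at most $C^j$. Each bracket raises the trigonometric degree by at most one. Hence
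$$\|Z_j\|_2\le j!\,(CK)^j\qquad\text{for complex }|K_i|\le2K .$$
Define $Z(s)=\sum_{j\le j_*}s^jZ_j$ and $Z=Z(1)$, where $j_*=\lfloor c/K\rfloor$ is held fixed in all differentiations. For small $c$ and $|s|\le2$ these bounds decrease geometrically. Thus $\|Z-X-Y\|_2\le CK^2$ and $\|Z(s)\|_2+\|Z'(s)\|_2\le CK$. Cauchy's estimates give the stated bounds on $H_\mu$.

The families $U(sK_1,sK_2)$ and $e^{-i\hat Z(s)/h}$ solve Schrödinger equations in $s$, with Hamiltonians
$$X+\sum_{r\ge0}\frac{s^r\,\mathrm{ad}_X^rY}{r!}\qquad\text{and}\qquad\sum_{r\ge0}\frac{\mathrm{ad}_{Z(s)}^rZ'(s)}{(r+1)!}.$$
For $0\le\rho'<\rho\le1$ we have $\|\mathrm{ad}_ab\|_{\rho'}\le\|a\|_2\|b\|_\rho/(\rho-\rho')$. It follows that $\|\mathrm{ad}_a^rb\|_0\le(r\|a\|_2)^r\|b\|_1$. Both series are therefore analytic and bounded for $|s|\le2$.

By construction their difference vanishes to order $j_*$ at $s=0$, so it is $O(2^{-j_*})$ for $0\le s\le1$. Duhamel's formula gives $\|U-e^{-i\hat Z/h}\|\le C2^{-j_*}/h$, which is negligible by (3).

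Finally, parity preserves the bracket, while the two reflections in the lemma reverse its sign. The symmetries follow term by term, because $Z_j$ contains $j-1$ brackets and $Z_j[Y,X]=(-1)^{j-1}Z_j[X,Y]$. ∎

## Appendix B. Short time behaviour of the fidelity amplitude

We prove Lemma 3. The starting point is the dephasing representation [25] along orbits of the mean Hamiltonian [26], for which we need an error bound.

Let $\phi_u$ be the flow of $\bar H=(H_0+H_\mu)/2$. Put $u=Kt$ and
$$W=\frac{H_\mu-H_0}{\mu}=\cos p+O(K),\qquad S_u=\int_0^uW\circ\phi_s\,ds .$$
Fix a small $\varepsilon>0$, and set $\rho=h^\varepsilon$ and $\Lambda=\rho/\sqrt h$. Suppose that $D^jS_s\lessapprox\Lambda^j$ for $j\ge1$ and $s\le u$.

The echo operator $M=e^{iu\hat H_\mu/h}e^{-iu\hat H_0/h}$ satisfies
$$M'=\frac ih\big[\hat{\bar H},M\big]+\frac{i\chi}{2K}\big(\hat WM+M\hat W\big).$$
The symbol $e^{i\chi S_u/K}$ solves the corresponding classical equation. In the Weyl calculus [19] the first corrections to the two terms are $\tilde O(h^2\Lambda^3)$ and $\tilde O(h^2\Lambda^2)$. Duhamel's formula gives
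$$f(t)=\mathbb E\,e^{i\chi S_u(z+\xi)/K}+\tilde O(uh^2\Lambda^3),$$
where $\xi$ is a centred Gaussian with variance $h/2$ in each coordinate.

For real $Y$, the quantity $1-|\mathbb Ee^{iY}|^2$ is the variance of $e^{iY}$. Replacing the phase by its quadratic Taylor polynomial changes the standard deviation by $\tilde O(\rho^3)$. That polynomial has variance
$$\varsigma^2=\frac{\chi^2}{K^2}\Big(\frac h2|\nabla S_u(z)|^2+\frac{h^2}8\operatorname{tr}\big[(D^2S_u(z))^2\big]\Big)\lessapprox\rho^2,$$
and fourth central moment $O(\varsigma^4)$. Expanding the exponential, we obtain
$$1-|f(t)|^2=\big[(1+o(1))\varsigma+\tilde O(\rho^3)\big]^2+\tilde O(uh^2\Lambda^3).\tag{B.1}$$

*Tori.* Multiply the symbol by a smooth function of $\bar H$ that equals one near the energy of $z$ and is supported away from the critical energies. By (i) this has a negligible effect on $f$. In energy–angle variables,
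$$S_u=u\langle W\rangle+G(\vartheta+u\omega,E)-G(\vartheta,E),\qquad\omega\,\partial_\vartheta G=W-\langle W\rangle,$$
where $\omega(E)$ is the frequency and $\langle W\rangle(E)$ is the orbit average. The hypothesis on $S$ therefore holds for $u\le\Lambda$, and the last error in (B.1) is $\tilde O(\rho^4)$. Moreover
$$\nabla S_u(z)=u\Big[\langle W\rangle'+\frac{\omega'}\omega\big(W(\phi_uz)-\langle W\rangle\big)\Big]\nabla\bar H(z)+O(1).$$

Since $|\omega'|\ge c$ and $\cos p$ varies along the orbit, the square of the bracket varies by at least a constant in each period. The values of $u$ are sampled with step $K\to0$. By (B.1), $|f|^2$ thus varies by at least $c\rho^2$ in every period contained in $[\Lambda/2,\Lambda]$.

These times satisfy $t\le\Lambda/K\le T$. Hence $\mathcal V(f)\ge c\Lambda\rho^2=ch^{-1/2+3\varepsilon}$, and $\varepsilon$ is arbitrary.

*Border and saddles.* Take $u=\ln\Lambda$, rounded to a multiple of $K$. The Hessian of $\bar H$ has norm at most $1+CK$, and $Ku\to0$ by (3). Gronwall's inequality gives $\|D^j\phi_s\|\le C_je^{js}$ for $s\le u$. So (B.1) applies, with last error $\tilde O(h^{1/2})$.

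Compare the orbit of $z$ with the $H_0$-orbit of a point of $\Sigma$ within $\sqrt h$ of it, chosen to be the saddle in case (d). For some saddle $z_*$ this gives
$$|\phi_sz-z_*|\le C\big(e^{-s/2}+\sqrt h\,e^s\big).$$
For a vector $e$, write $e_s=D\phi_s(z)e$. Then
$$D^2S_u[e,e]=\int_0^u\Big(D^2W[e_s,e_s]+\nabla W\cdot D^2\phi_s[e,e]\Big)ds .$$
Parity gives $\nabla W(z_*)=0$, so the second term contributes $O(\Lambda^{3/2}+\rho\Lambda^2)$.

The matrix of the variational equation differs from $\pm\begin{pmatrix}0&1\\1&0\end{pmatrix}$ by a term whose norm has integral $O(Ku+e^{-s_0/2}+\rho)$ over $[s_0,u]$. Fix a large $s_0$, and choose $e$ so that $e_{s_0}$ is the unstable vector $(1,\pm1)$. Then $e_s\exp(s_0-s)$ stays close to that vector.

Near $z_*$ the Hessian of $W$ is close to $\pm\operatorname{diag}(0,1)$. The first term of the integrand therefore has a fixed sign for $s\ge s_0$, and its integral is of order $\Lambda^2$. It follows that $\varsigma\ge c\rho^2$, and (B.1) gives $1-|f(t)|^2\ge c\rho^4$.

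Since $|f(0)|=1$ and $t\le K^{-1}\ln N$, we conclude that
$$\max_{s\le K^{-1}\ln N}\big|\Delta|f|^2(s)\big|\gtrapprox h^{4\varepsilon}.$$
The left side does not depend on $\varepsilon$, which is arbitrary. ∎
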